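\documentclass[12pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\def\dd{\hbox{-}}
\DeclareMathOperator{\og}{og}
\newcommand{\MM}{\mathsf{MM}}
\newcounter{claimno}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{claimno}\noindent(\theclaimno) {\em #1}\par\medskip}

\title{Finding non-bisimplicial minimal separators from two vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of vertices is {\em bisimplicial} if two cliques cover it, and {\em triad-free} if it contains no three pairwise non-adjacent vertices.
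Let $\mathcal G_k$ be the class of graphs whose minimal separators can each be covered by $k$ cliques.
Chudnovsky and Maier recently showed that $\mathcal G_2$ can be recognized in polynomial time, by an algorithm that guesses up to 28 vertices.
We prove that two vertices are enough: every graph outside $\mathcal G_2$ has a non-bisimplicial minimal separator dominated by two vertices on the same side of it.
This gives a recognition algorithm with running time $O(n^2m)$, or $O(n^{3.26})$ with fast matrix multiplication, and an $O(n^{4.38})$ algorithm for detecting $K_{2,3}$ as an induced minor.
In contrast, we show that recognizing $\mathcal G_k$ is $\Pi_2^p$-complete for every $k\ge 3$.

Chudnovsky and Maier also gave a polynomial-time algorithm for finding a triad-free separator between two given vertices.
We reduce this problem directly to 2-SAT and solve it in time $O(n^7)$.
\end{abstract}

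\maketitle

\section{Introduction}
\label{sec:introduction}

All graphs here are finite and simple.
For a graph $G$, we write $G^C$ for its complement, and $n$ and $m$ for its numbers of vertices and edges.
We identify a set $X\subseteq V(G)$ with the subgraph $G[X]$ that it induces.
Two disjoint sets of vertices are {\em anticomplete} if no edge joins them, and {\em complete} if all possible edges between them are present.
An {\em induced minor} of $G$ is a graph that arises from $G$ by deleting vertices and contracting edges.
A {\em triad} is a stable set of size three.

For distinct vertices $u$ and $v$, a {\em $u\dd v$ separator} is a subset of $V(G)\setminus\{u,v\}$ that meets every path from $u$ to $v$.
A {\em minimal separator} is a set that is an inclusion-wise minimal $u\dd v$ separator for some $u$ and $v$.
We call a set {\em bisimplicial} if it can be covered by two cliques, and {\em triad-free} if it contains no triad.
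The minimal separators of a disconnected graph are the empty set and the minimal separators of its components.
We therefore state running times for connected graphs with $n\ge 2$, so that $n=O(m)$.

Milani\v c, Penev, Piva\v c and Vu\v skovi\'c \cite{MPPV} introduced the class $\mathcal G_k$ of graphs whose minimal separators can each be covered by $k$ cliques.
By a theorem of Dirac \cite{Dirac}, $\mathcal G_1$ consists of the chordal graphs, which can be recognized in linear time \cite{RTL}.
For $k\ge 3$, recognition is NP-hard \cite{MPPV}.
The case $k=2$ was settled by Chudnovsky and Maier \cite[Theorem 1.1]{CM}, who gave a polynomial-time algorithm.
It first tests for a $K_{2,3}$ induced minor, and then tries every set of at most 22 vertices together with every set of at most six further vertices.
Thus it has on the order of $n^{28}$ iterations, in which it searches for odd antiholes.
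Our main result is a much faster algorithm, which needs neither of these subroutines.

\begin{restatable}{theorem}{main}
\label{thm:main}
There is a deterministic algorithm that finds a non-bisimplicial minimal separator in a graph $G$, or determines that $G\in\mathcal G_2$, in time $O(n^2m)$.
With fast matrix multiplication, it can be implemented in time $O(n^{3.26})$.
\end{restatable}

The algorithm rests on a new characterization of $\mathcal G_2$.
Lekkerkerker and Boland \cite{LB} showed that a graph is chordal if and only if every minimal separator contained in the neighborhood of a vertex is a clique.
Berry, Bordat and Heggernes \cite{BBH} characterized weakly chordal graphs in a similar way, using neighborhoods of edges.
Let us call a minimal separator $S$ {\em 2-dominated} if some component of $G\setminus S$ contains vertices $x$ and $y$, possibly equal, such that every vertex of $S$ is adjacent to $x$ or $y$.

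\begin{restatable}{theorem}{structure}
\label{thm:structure}
If a graph has a minimal separator that is not bisimplicial, then it has a 2-dominated one.
Likewise, if a graph has a minimal separator that contains a triad, then it has a 2-dominated one.
\end{restatable}

One vertex would not be enough.
Take a cycle $a\dd x\dd y\dd c\dd y'\dd x'\dd a$ and add a vertex $b$ adjacent to $x,y,x',y'$.
Every vertex has a bisimplicial neighborhood, but the triad $\{a,b,c\}$ is a minimal separator.

To prove Theorem \ref{thm:structure}, we choose an offending separator $S$ with one side as large as possible, and a minimal connected set $L$ on the other side that dominates $S$.
Shrinking $L$ enlarges the first side, so the separator that results cannot be an offending one.
A parity argument then shows that $L$ is a path whose two ends dominate $S$.
The same extremal choice allows the algorithm to examine just one separator for each pair of distinct vertices.

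The second half of Theorem \ref{thm:structure} concerns induced minors, because of the following lemma.

\begin{lemma}[Dallard, Milani\v c, \v Storgel \cite{DMS}]
\label{lem:k23}
A graph has $K_{2,3}$ as an induced minor if and only if one of its minimal separators contains a triad.
\end{lemma}

Two polynomial-time algorithms for detecting this induced minor are given in \cite{BDDHMPT,DDHMPT}.
One searches for Truemper configurations, and the other uses tree decompositions of bounded independence number.
The authors of \cite{BDDHMPT} remark that a simpler method might exist, and we obtain one.

\begin{restatable}{theorem}{inducedminor}
\label{thm:k23}
One can decide whether a graph has $K_{2,3}$ as an induced minor in time $O(n^2m^{3/2})$.
With fast matrix multiplication, the time becomes $O(n^2m^{1.19})$, which is $O(n^{4.38})$.
\end{restatable}

We next turn to separating two given vertices.
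Deciding whether there is a $u\dd v$ separator with independence number at most $k$ is NP-complete for $k\ge 3$ \cite{DFGKM}, and polynomial-time solvable for $k=2$ \cite[Theorem 1.4]{CM}.
The algorithm of \cite{CM} tries on the order of $n^6$ pairs of sets.
For each pair it calls the list 2-clique cutset algorithm of Cameron, Eschen, Ho\`ang and Sritharan \cite{CEHS}, on an auxiliary graph that may have quadratically many vertices.
We show that $O(n^4)$ pairs suffice, and that each can be handled in cubic time with 2-SAT.

\begin{restatable}{theorem}{triadfree}
\label{thm:triad-free}
Given distinct vertices $u,v$ of a graph $G$, one can find a triad-free $u\dd v$ separator, or determine that there is none, in time $O(n^7)$.
\end{restatable}

Finally, we give two limits on further improvement.
Recognizing $\mathcal G_2$ is at least as hard as detecting a triangle (Proposition \ref{pro:triangle}).
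So, unless triangle detection can be substantially accelerated, the exponents in Theorem \ref{thm:main} are within one of optimal; we do not know how to close this gap.
We also determine the complexity of recognizing $\mathcal G_k$ for all larger $k$.

\begin{restatable}{theorem}{hardness}
\label{thm:hardness}
For every fixed $k\ge 3$, deciding whether a graph belongs to $\mathcal G_k$ is $\Pi_2^p$-complete.
\end{restatable}

If it were enough to test the minimal separators dominated by a bounded number of vertices on one side, then recognizing $\mathcal G_k$ would be in NP.
Hence Theorem \ref{thm:structure} has no analogue for $\mathcal G_k$ with $k\ge 3$ unless the polynomial hierarchy collapses.

\subsection{Outline of the paper}

Section \ref{sec:definitions} fixes notation.
Section \ref{sec:structure} studies an extremal separator and proves Theorem \ref{thm:structure}.
In Section \ref{sec:algorithm} we derive Theorems \ref{thm:main} and \ref{thm:k23}, and in Section \ref{sec:triad-free} we prove Theorem \ref{thm:triad-free}.
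The hardness results are in Section \ref{sec:hardness}.

\section{Definitions}
\label{sec:definitions}

Let $G$ be a graph and $X\subseteq V(G)$.
We write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$, and put $N[X]=X\cup N(X)$ and $M(X)=V(G)\setminus N[X]$.
Braces around single vertices are omitted.
A {\em non-edge} is a set of two distinct non-adjacent vertices.
Connected sets are non-empty by convention.
The interior of a path $P$ is denoted by $P^*$.

A set $X$ is {\em full to} $S$ if $S\subseteq N(X)$.
It is well known that $S$ is a minimal separator if and only if at least two components of $G\setminus S$ are full to $S$ (see \cite{Golumbic}).
We call such components the {\em sides} of $S$.
A {\em side} in $G$ is a side $R$ of some minimal separator, which must then be $N(R)$.

\begin{observation}
\label{obs:side}
If $L$ is connected, then every component $R$ of $G\setminus N[L]$ is a side.
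\end{observation}

Indeed, $N(R)\subseteq N(L)$, so both $R$ and the component of $G\setminus N(R)$ that contains $L$ are full to $N(R)$.

For $S\subseteq V(G)$, let $\og(S)$ be the length of a shortest odd cycle in $G^C[S]$, or $\infty$ if there is no such cycle.
Thus $S$ is bisimplicial exactly when $\og(S)=\infty$, and $S$ contains a triad exactly when $\og(S)=3$.
If $S'\subseteq S$, then $\og(S')\ge\og(S)$.
Let $\og^*(G)$ be the minimum of $\og(S)$ over all minimal separators $S$ in $G$, or $\infty$ if there are none.

A {\em minimal triangulation} of $G$ is a chordal graph on $V(G)$ that contains all edges of $G$ and has an inclusion-wise minimal edge set subject to this.
Finally, $\MM(a,b,c)$ denotes the time needed to multiply an $a\times b$ by a $b\times c$ Boolean matrix.
We use the bounds $\MM(n,n,n)=O(n^{2.38})$ \cite{CW} and $\MM(n^2,n,n)=O(n^{3.257})$ \cite{LeGall}.

\section{The structure of graphs outside $\mathcal G_2$}
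\label{sec:structure}

For the lemmas of this section, fix a graph $G\notin\mathcal G_2$ and let $g=\og^*(G)$, so $3\le g<\infty$.
Among all sides $R$ with $\og(N(R))=g$, choose one with $|R|$ maximum.
Put $S=N(R)$, and let $D$ be another side of $S$.
Let $L\subseteq D$ be inclusion-wise minimal subject to being connected and full to $S$.

For a connected proper subset $L'$ of $L$, define
\[
S(L')=\bigl(S\cap N(L')\bigr)\cup\bigl\{z\in L\cap N(L') : z\text{ has a neighbor in }S\setminus N(L')\bigr\}.
\]

\begin{lemma}
\label{lem:shrink}
Every connected proper subset $L'$ of $L$ satisfies $\og(S(L'))>g$.
\end{lemma}

\begin{proof}
Let $P=S\setminus N(L')$.
By the minimality of $L$, the set $P$ is non-empty.
The set $R\cup P$ is connected and disjoint from $N[L']$, so it lies in a component $R'$ of $G\setminus N[L']$.
By Observation \ref{obs:side}, $R'$ is a side.
Since $|R'|>|R|$, the choice of $R$ gives $\og(N(R'))>g$.
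Every vertex of $S(L')$ belongs to $N(L')$ and has a neighbor in $R\cup P$.
Hence $S(L')\subseteq N(R')$, and the lemma follows.
\end{proof}

Call $z\in L$ {\em removable} if $L\setminus z$ is connected, and in that case let $P_z=S\setminus N(L\setminus z)$.
The set $P_z$ is non-empty, complete to $z$, and anticomplete to $L\setminus z$.
Consequently,
\[
S(L\setminus z)=(S\setminus P_z)\cup\{z\}.
\]
Private neighbors of removable vertices also appear in \cite[Lemma 3.3]{CM}.
Here Lemma \ref{lem:shrink} allows us to draw a stronger conclusion from them.

\begin{lemma}
\label{lem:path}
$G[L]$ is a path.
\end{lemma}

\begin{proof}
Suppose not.
Then $G[L]$ is a cycle or has a vertex of degree at least three, and in the second case it has a spanning tree with at least three leaves.
Either way, there are three distinct removable vertices $z_1,z_2,z_3$.
Write $P_i=P_{z_i}$ and $P=P_1\cup P_2\cup P_3$.
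The sets $P_i$ are pairwise disjoint, and $z_i$ is anticomplete to $P\setminus P_i$.

Let $C$ be a cycle of length $g$ in $G^C[S]$.
Lemma \ref{lem:shrink} gives $\og(S\setminus P_i)>g$, so $C$ meets each $P_i$.
The vertices of $C$ that lie in $P$ therefore cut $C$ into at least three paths of $G^C$, each with two distinct ends in $P$ and no interior vertex in $P$.
As $g$ is odd, one of these paths, say $Q$, has odd length, and this length is at most $g-2$.

Choose $i$ such that $P_i$ contains neither end of $Q$.
Then $Q$ lies in $S\setminus P_i$, and both of its ends are adjacent to $z_i$ in $G^C$.
So $Q$ and $z_i$ form an odd cycle of length at most $g$ in $G^C[S(L\setminus z_i)]$, contrary to Lemma \ref{lem:shrink}.
\end{proof}

Let $x$ and $y$ be the ends of $L$, where $x=y$ if $|L|=1$.

\begin{lemma}
\label{lem:ends}
$S\subseteq N(\{x,y\})$, and $R$ is a component of $G\setminus N[\{x,y\}]$.
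\end{lemma}

\begin{proof}
The first assertion is clear if $|L|\le 2$, so assume that $|L|\ge 3$.
Then $x$ and $y$ are non-adjacent and removable, and $L^*$ is connected.
The sets $P_x$ and $P_y$ are contained in $S\setminus N(L^*)$, and so $x,y\in S(L^*)$.
Suppose that some $s\in S$ is adjacent to neither $x$ nor $y$.
Since $L$ is full to $S$, we have $s\in N(L^*)$.
But then $\{x,y,s\}$ is a triad in $S(L^*)$, which contradicts Lemma \ref{lem:shrink} because $g\ge 3$.

For the second assertion, $R$ is connected and disjoint from $N[\{x,y\}]$, and all of $N(R)=S$ lies in $N[\{x,y\}]$.
\end{proof}

\structure*

\begin{proof}
In both cases the graph is outside $\mathcal G_2$, and in the second case $g=3$.
The separator $S$ chosen above has $\og(S)=g$, and it is 2-dominated by Lemma \ref{lem:ends}, since $x,y\in D$.
\end{proof}

The next lemma identifies $R$ among the components of $G\setminus N[\{x,y\}]$.

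\begin{lemma}
\label{lem:largest}
Suppose that $N(C)$ is triad-free for every vertex $p$ and every component $C$ of $G\setminus N[p]$.
Let $F\ne R$ be a component of $G\setminus N[\{x,y\}]$.
Then either $|F|<|R|$, or $N(F)$ is both a clique and a minimal separator.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ends}, $F$ is contained in a component $F'\neq R$ of $G\setminus S$.
The side $D$ satisfies $N(D)=S$, so $|D|\le |R|$ by the choice of $R$.
Hence, if $F'=D$, then $|F|<|D|\le|R|$, because $x\in D\setminus F$.

Assume now that $F'\ne D$.
Then $F'$ is disjoint from $N[\{x,y\}]$, so $F=F'$.
Thus $F$ is a component of $G\setminus N[D]$, and $N(F)\subseteq S$ is a minimal separator by Observation \ref{obs:side}.

Suppose that $N(F)$ contains a non-edge $\{p,q\}$.
Take three induced paths from $p$ to $q$, with interiors in $R$, $D$ and $F$ respectively, and let $p_1,p_2,p_3$ be the neighbors of $p$ on them.
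These three vertices form a triad.
Deleting $p,p_1,p_2,p_3$ from the union of the paths leaves a connected set that contains $q$, is disjoint from $N[p]$, and is full to $\{p_1,p_2,p_3\}$.
So the component $C$ of $G\setminus N[p]$ that contains $q$ has a triad in $N(C)$, a contradiction.
\end{proof}

\section{Finding a non-bisimplicial minimal separator quickly}
\label{sec:algorithm}

We rely on two known results.
The first comes from the theory of clique cutset decomposition \cite{Tarjan}.

\begin{theorem}[see Berry, Pogorelcnik, Simonet \cite{BPS}]
\label{thm:clique-separators}
A graph has at most $n$ minimal separators that are cliques, and they can be listed in time $O(nm)$.
\end{theorem}

The second is needed only for the bound $O(n^{3.26})$.
The notation $\tilde O$ hides polylogarithmic factors.

\begin{theorem}[Nogler, Totschnig, Vassilevska Williams \cite{NTV}]
\label{thm:batch}
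Given an $n$-vertex graph and $s\ge 1$ subsets of its vertex set, the components of all $s$ induced subgraphs can be computed deterministically in time $\tilde O(\MM(s,n,n))$.
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:k23} both follow by testing the members of one short list.

\begin{lemma}
\label{lem:list}
Given a graph $G$, one can compute a list $\mathcal S$ of fewer than $2n^2$ minimal separators such that, if $G\notin\mathcal G_2$, then $\og(S)=\og^*(G)$ for some $S\in\mathcal S$.
This can be done in time $O(n^2m)$, and also in time $O(n^{3.26})$.
\end{lemma}

\begin{proof}
The algorithm has three steps.
\begin{enumerate}[1.]
\item Compute the family $\mathcal K$ of all components of the graphs $G\setminus K$, where $K$ ranges over the minimal separators that are cliques.
\item For every vertex $x$ and every component $C$ of $G\setminus N[x]$, add $N(C)$ to $\mathcal S$.
\item For every pair of distinct vertices $x,y$, let $C$ be a largest component of $G\setminus N[\{x,y\}]$ among those not in $\mathcal K$, if there is one.
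Add $N(C)$ to $\mathcal S$ if $x$ and $y$ lie in the same component of $G\setminus N[C]$.
\end{enumerate}

\medskip\noindent{\em Correctness.}
The list has at most $n(n-1)+\binom n2<2n^2$ members.
The sets added in Step 2 are minimal separators by Observation \ref{obs:side}.
If $N(C)$ is added in Step 3, then $N(C)\subseteq N(\{x,y\})$.
So $C$ and the component containing $x$ and $y$ are two components of $G\setminus N(C)$ that are full to $N(C)$, and $N(C)$ is a minimal separator.

Let $G\notin\mathcal G_2$.
If a set added in Step 2 contains a triad, then it attains $\og^*(G)=3$.
We may therefore assume the hypothesis of Lemma \ref{lem:largest}.
Let $R,S,D,x,y$ be as in Section \ref{sec:structure}.
We show that $S\in\mathcal S$.

By Lemma \ref{lem:ends}, $R$ is a component of $G\setminus N[\{x,y\}]$, so if $x=y$ then $S$ is added in Step~2.
Suppose that $x\ne y$.
Since $N(R)$ is not a clique, $R\notin\mathcal K$.
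By Lemma \ref{lem:largest}, every other component of $G\setminus N[\{x,y\}]$ is smaller than $R$ or belongs to $\mathcal K$.
Hence Step 3 selects $C=R$ for this pair.
Both $x$ and $y$ lie in $D$, which is a component of $G\setminus N[R]$, and so $S$ is added.

\medskip\noindent{\em Running time.}
Number the vertices, and write each member of $\mathcal K$ as an increasing sequence.
By Theorem \ref{thm:clique-separators}, these sequences have total length at most $n^2$ and can be found in time $O(nm)$.
Store them in a trie whose nodes hold arrays of $n$ pointers; this takes time $O(n^3)$.
Membership of a sorted set $C$ in $\mathcal K$ can then be tested in time $O(|C|)$.
So once the components of $G\setminus N[\{x,y\}]$ are known, they can be sorted, and $C$ selected, in time $O(n)$.
Everything else in Steps 2 and 3 consists of $O(n^2)$ graph searches, each taking time $O(m)$.
The total is $O(n^2m)$.

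For the second bound, we carry out the searches simultaneously.
One application of Theorem \ref{thm:batch} gives the components of $G\setminus N[\{x,y\}]$ for all $x$ and $y$, including $x=y$.
We then select the $O(n^2)$ sets $C$ of Steps 2 and 3 in time $O(n^3)$.
Multiplying the matrix of their characteristic vectors by the adjacency matrix of $G$ gives all the sets $N(C)$.
A second application of Theorem \ref{thm:batch} gives the components of all the graphs $G\setminus N[C]$.
The total is $O(n^3)+\tilde O(\MM(n^2,n,n))=O(n^{3.26})$.
\end{proof}

To test the members of the list efficiently in sparse graphs, we use the following.

\begin{observation}
\label{obs:mantel}
If $S\subseteq V(G)$ and $|S|(|S|-2)>4m$, then $S$ contains a triad.
\end{observation}

This holds because $G^C[S]$ then has more than $|S|^2/4$ edges, and so has a triangle by Mantel's theorem.

\main*

\begin{proof}
Compute the list $\mathcal S$ of Lemma \ref{lem:list}.
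Output a member that is not bisimplicial if there is one, and otherwise report that $G\in\mathcal G_2$.
This is correct by Lemma \ref{lem:list}.

It remains to test the members of $\mathcal S$.
By Observation \ref{obs:mantel}, we need only examine sets $S$ with $|S|^2=O(m)$.
For such a set, we build $G^C[S]$ and check whether it is bipartite in time $O(m)$.
This gives the first bound.

For the second, let $B$ be the graph on $V(G)\times\{0,1\}$ whose edges join $(v,0)$ to $(w,1)$ whenever $vw\in E(G^C)$.
The graph $G^C[S]$ has an odd cycle if and only if, for some $v\in S$, the vertices $(v,0)$ and $(v,1)$ lie in the same component of $B[S\times\{0,1\}]$.
Thus one application of Theorem \ref{thm:batch} to $B$ tests all members of $\mathcal S$ in time $O(n^{3.26})$.
\end{proof}

\inducedminor*

\begin{proof}
By Lemmas \ref{lem:k23} and \ref{lem:list}, it suffices to decide whether some $S\in\mathcal S$ contains a triad.
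By Observation \ref{obs:mantel}, we need only examine sets with $|S|=O(m^{1/2})$.
We can then search for a triangle in $G^C[S]$ in time $O(|S|^3)=O(m^{3/2})$ directly, or in time $O(|S|^{2.38})=O(m^{1.19})$ by squaring its adjacency matrix.
\end{proof}

\section{Finding a triad-free separator with 2-SAT}
\label{sec:triad-free}

Let $u,v$ be distinct vertices of $G$.
For $w\in\{u,v\}$ and a non-edge $e$ with $w\in M(e)$, let $X_w(e)$ be the component of $G[M(e)]$ that contains $w$.
If $N(X_w(e))$ contains a triad, fix one and call it $T_w(e)$.
Let $\mathcal X_w$ consist of $\{w\}$ and all sets $X_w(e)\cup\{x\}$ with $x\in T_w(e)$.
Then $|\mathcal X_w|=O(n^2)$.

The next lemma refines \cite[Lemma 5.2]{CM}, from which we take the idea of adding one vertex to a maximal component of $M(e)$.
The new point is that three candidates for the added vertex are enough.

\begin{lemma}
\label{lem:candidates}
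Let $S$ be a triad-free $u\dd v$ separator, let $w\in\{u,v\}$, and let $U$ be the component of $G\setminus S$ that contains $w$.
Then at least one of the following holds:
\begin{enumerate}[(i)]
\item $N(X_w(e))$ is a triad-free $u\dd v$ separator for some non-edge $e$;
\item there is $X\in\mathcal X_w$ such that $X\subseteq U$ and $S\setminus N(X)$ is a clique.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S\setminus N(w)$ is a clique, take $X=\{w\}$.
Otherwise, among the non-edges $e\subseteq S$ with $w\in M(e)$, choose one with $|X_w(e)|$ maximum.
As $S$ is triad-free, $M(e)$ is disjoint from $S$.
Hence $X_w(e)\subseteq U$, and $N(X_w(e))\subseteq U\cup S$ is a $u\dd v$ separator.
If it is triad-free, then (i) holds.

Otherwise $T_w(e)$ is defined.
It is not contained in $S$, so it has a vertex $x\in U$.
The set $X=X_w(e)\cup\{x\}$ is connected, belongs to $\mathcal X_w$, and lies in $U$.
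If $S\setminus N(X)$ contained a non-edge $f$, then $X\subseteq X_w(f)$, contrary to the choice of $e$.
So (ii) holds.
\end{proof}

As in \cite[Lemma 5.3]{CM}, two such sets split $S$ into a known part and two cliques.
To locate the cliques we use a minimal triangulation, following the treatment of list clique cutsets by Feder, Hell, Klein and Motwani \cite{FHKM}.
We need a standard fact.

\begin{lemma}
\label{lem:triangulation}
Let $H$ be a minimal triangulation of a graph $J$, and let $K$ be a possibly empty clique of $J$.
Then no edge of $H$ joins two different components of $J\setminus K$.
\end{lemma}

\begin{proof}
Delete all such edges from $H$.
The resulting graph still contains $J$.
It is chordal, since it is obtained by gluing induced subgraphs of $H$ along the clique $K$.
By the minimality of $H$, no edge was deleted.
\end{proof}

\triadfree*

\begin{proof}
We begin with the algorithm.
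Compute $\mathcal X_u$ and $\mathcal X_v$.
If one of the sets $N(X_w(e))$ is a triad-free $u\dd v$ separator, output it and stop.
Otherwise, consider each pair of disjoint anticomplete sets $X_1\in\mathcal X_u$ and $X_2\in\mathcal X_v$ for which $S_0=N(X_1)\cap N(X_2)$ is triad-free.
Let $W=M(X_1\cup X_2)$, and compute a minimal triangulation $H$ of $G[W]$.
For each maximal clique $\Omega$ of $H$ (taking $\Omega=\emptyset$ if $W=\emptyset$) and each $i\in\{1,2\}$, put
\[
A_i=(N(X_i)\setminus S_0)\cup\Omega,\qquad A_{3-i}=N(X_{3-i})\setminus S_0 .
\]
The sets $X_1,X_2,S_0,A_1,A_2,W\setminus\Omega$ partition $V(G)$.
Search for a partition $(V_1,S',V_2)$ of $V(G)$ such that
\begin{enumerate}[(a)]
\item $S_0\subseteq S'$ and $W\setminus\Omega\subseteq V_1\cup V_2$, and for $j=1,2$ we have $X_j\subseteq V_j$ and $A_j\subseteq V_j\cup S'$;
\item $V_1$ is anticomplete to $V_2$;
\item $S'\cap A_1$ and $S'\cap A_2$ are cliques; and
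\item $S'$ contains no triad that meets $S_0$.
\end{enumerate}
If such a partition is found, output $S'$.
If all searches fail, report that there is no triad-free $u\dd v$ separator.

\medskip\noindent{\em Correctness.}
By (a) and (b), any set $S'$ that is output separates $u$ from $v$.
By (a) and (c), $S'\setminus S_0$ is bisimplicial, so (d) implies that $S'$ is triad-free.

Conversely, let $S$ be a triad-free $u\dd v$ separator, and let $U_1$ and $U_2$ be the components of $G\setminus S$ that contain $u$ and $v$.
Assume that the algorithm does not stop at its first test.
By Lemma \ref{lem:candidates}, there are $X_1\in\mathcal X_u$ and $X_2\in\mathcal X_v$ such that $X_j\subseteq U_j$ and $S\setminus N(X_j)$ is a clique, for $j=1,2$.
Since $N(X_j)\subseteq U_j\cup S$, we have $S_0\subseteq S$, and so the algorithm considers this pair.

Put $V_1=U_1$ and $V_2=V(G)\setminus(U_1\cup S)$.
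The set $K=S\cap W$ is a clique of $G$, as it lies in $S\setminus N(X_1)$.
Let $\Omega$ be a maximal clique of $H$ that contains $K$.
By Lemma \ref{lem:triangulation}, $\Omega\setminus K$ is empty or lies in one component of $G[W]\setminus K$.
Hence $\Omega\setminus K\subseteq V_i$ for some $i$.
For this choice of $\Omega$ and $i$, the partition $(V_1,S,V_2)$ satisfies (a), (b) and (d).
It satisfies (c) because $A_j$ is disjoint from $N(X_{3-j})$.
So at least one search succeeds.

\medskip\noindent{\em Running time.}
Computing $\mathcal X_u$ and $\mathcal X_v$ and performing the first test take time $O(n^5)$.
Fix one of the $O(n^4)$ pairs $(X_1,X_2)$.
The graph $H$ and its at most $n$ maximal cliques can be computed in time $O(n^3)$ \cite{Golumbic,RTL}.

Condition (a) leaves at most two options for each vertex, which we encode by one Boolean variable.
Conditions (b) and (c) forbid combinations of options for pairs of vertices.
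Condition (d) says, for each triad that meets $S_0$, that its one or two vertices outside $S_0$ do not all belong to $S'$.
These $O(n^2)$ forbidden sets depend only on $S_0$, and can be listed once in time $O(n^3)$.
Thus each of the at most $2n$ searches is a 2-SAT instance of size $O(n^2)$, which can be solved in linear time \cite{APT}.
Each pair costs $O(n^3)$, and the total is $O(n^7)$.
\end{proof}

\section{Hardness results}
\label{sec:hardness}

\begin{proposition}
\label{pro:triangle}
Given an $n$-vertex graph $F$, one can construct in time $O(n^2)$ a graph $G$ with $3n+2$ vertices such that $G\in\mathcal G_2$ if $F$ is triangle-free, and $G$ contains an induced $K_{2,3}$ otherwise.
\end{proposition}

\begin{proof}
Take cliques $P=\{p_i:i\in V(F)\}$ and $Q=\{q_i:i\in V(F)\}$, and a stable set $\{x,x'\}\cup\{z_i:i\in V(F)\}$.
Make $x$ and $x'$ complete to $P\cup Q$.
Join $p_i$ to $q_j$ whenever $ij\notin E(F)$, including when $i=j$.
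Join $z_l$ to $p_i$ and $q_i$ whenever $il\in E(F)$.

If $\{i,j,l\}$ is a triangle of $F$, then $\{p_i,q_j,x,x',z_l\}$ induces a $K_{2,3}$, and $G\notin\mathcal G_2$ by Lemma \ref{lem:k23}.
If $F$ is triangle-free, then each $N(z_l)$ is a clique.
Every vertex of a minimal separator has two non-adjacent neighbors, so no minimal separator contains any $z_l$.
Hence every minimal separator is covered by the cliques $P\cup\{x\}$ and $Q\cup\{x'\}$.
\end{proof}

For Theorem \ref{thm:hardness}, we reduce from the {\em monotone $\forall\exists$ not-all-equal 3-SAT problem}.
An instance consists of a finite set $Y$, a subset $Y_0\subseteq Y$, and a family of three-element subsets of $Y$, called {\em clauses}.
A map $Y_0\to\{1,2\}$ is {\em extendable} if it extends to a map $Y\to\{1,2\}$ that is constant on no clause.
The question is whether every map $Y_0\to\{1,2\}$ is extendable.

\begin{theorem}[D\"ocker, Dorn, Linz, Semple \cite{DDLS}]
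\label{thm:nae}
The monotone $\forall\exists$ not-all-equal 3-SAT problem is $\Pi_2^p$-complete.
\end{theorem}

\hardness*

\begin{proof}
The problem is in $\Pi_2^p$, since it asks whether for every minimal separator there exists a cover by $k$ cliques.

Take an instance as in Theorem \ref{thm:nae}, with at least one clause.
Add to $Y_0$ and $Y$ two new elements that lie in no clause.
This preserves the answer, and ensures that if some map is not extendable, then some non-constant map is not extendable.
Write $Y_0=\{v_1,\dots,v_h\}$.
We construct the graph $\Gamma=G^C$ as follows; the clause triangles are the usual gadgets from reductions to 3-coloring.
\begin{itemize}
\item Start with the stable set $Y$.
For each clause, add a triangle and join it to the three elements of the clause by a perfect matching.
Let $c_1,\dots,c_r$ be all the vertices of these triangles.
\item Add vertices $t_0,\dots,t_r$, and make $t_0$ complete to $Y$.
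For $1\le j\le r$, add adjacent vertices $s_j$ and $s_j'$, join both to $t_{j-1}$ and $t_j$, and join $s_j$ to $c_j$.
\item Add stable sets $P=\{p_0,\dots,p_h\}$ and $Q=\{q_0,\dots,q_h\}$, and join $p_i$ to $q_j$ unless $i=j\ge 1$.
For $i\ge 1$, join both $p_i$ and $q_i$ to $v_i$ and $t_r$.
\item Add a clique $Z$ of size $k-3$, complete to all other vertices except $p_0$ and $q_0$.
\end{itemize}
A set $S$ is covered by $k$ cliques of $G$ exactly when $\Gamma[S]$ is $k$-colorable.
For $a:Y_0\to\{1,2\}$, let
\[
S_a=\bigl(V(G)\setminus(P\cup Q)\bigr)\cup\{p_i:a(v_i)=1\}\cup\{q_i:a(v_i)=2\}.
\]
In $G$, the sets $P\setminus S_a$ and $Q\setminus S_a$ are anticomplete cliques.
Every vertex outside $P\cup Q$ is adjacent in $G$ to $p_0$ and $q_0$.
A vertex $p_i\in S_a$ is adjacent in $G$ to $p_0$ and $q_i$, and symmetrically for $q_i\in S_a$.
So $S_a$ is a minimal separator in $G$.

\sta{\label{sta:assignment}
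If $a$ is extendable, then $\Gamma[S_a\cup\{p_0,q_0\}]$ is $k$-colorable.
If $a$ is non-constant and $\Gamma[S_a]$ is $k$-colorable, then $a$ is extendable.}

For the first part, color $Y$ by an extension of $a$ that is constant on no clause.
Each clause triangle can then be colored with $1,2,3$, because its three neighbors in $Y$ do not all have the same color.
Give every $t_j$ color 3, and give $s_j,s_j'$ the colors $1,2$ in an order that makes $s_j$ differ from $c_j$.
Give color 2 to the vertices from $P$ and color 1 to those from $Q$, and use the remaining $k-3$ colors on $Z$.

For the second part, $S_a\setminus Z$ receives only three colors, say $1,2,3$.
The pairs $s_j,s_j'$ force all the $t_j$ to have the same color, say 3.
The sets $P\cap S_a$ and $Q\cap S_a$ are non-empty, and are complete in $\Gamma$ to each other and to $t_r$.
So we may assume that they have colors 2 and 1, respectively.
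Then $Y$ is colored with 1 and 2, and each $v_i$ has color $a(v_i)$.
No clause is monochromatic, since its triangle uses all three colors.
This proves \eqref{sta:assignment}.

\medskip
By \eqref{sta:assignment}, $G\notin\mathcal G_k$ if some map is not extendable.
Assume from now on that every map is extendable, and let $K=\{t_0,\dots,t_r,s_1,\dots,s_r\}$.

\sta{\label{sta:critical}
For every $w\in K$, the graph $\Gamma\setminus(Z\cup\{w\})$ is 3-colorable.}

Color $Y$ and the clause triangles as above, starting from the map on $Y_0$ with constant value~1.
Give $P$ color 3 and $Q$ color 2.
Let $l$ be such that $w=t_l$ or $w=s_l$.
Give each $t_j\ne w$ color 3 if $j<l$, and color 1 if $j\ge l$.
Then $t_0$, if present, has color 3, and $t_r$, if present, has color 1.
If $w=s_l$, give $s_l'$ color 2.
For every $j$ with $s_j\ne w$, the vertices of $\{t_{j-1},t_j\}\setminus\{w\}$ use a single color.
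Assign the other two colors to $s_j,s_j'$ so that $s_j$ differs from $c_j$.
This proves \eqref{sta:critical}.

\medskip
Let $S$ be a minimal separator in $G$ with two sides $L$ and $R$; these are complete to each other in $\Gamma$.
We must show that $\Gamma[S]$ is $k$-colorable.
Suppose first that $L$ or $R$ is contained in $P$ or in $Q$, say $R\subseteq Q$.
For $i\geq 1$, the only neighbor of $p_i$ in $Q$ in the graph $G$ is $q_i$, so $p_i\in S$ implies $q_i\in R$.
Hence $S\subseteq S_a\cup\{p_0,q_0\}$ for some $a$, and \eqref{sta:assignment} applies.

So we may assume that neither $L$ nor $R$ is contained in $P$ or in $Q$.
The neighborhoods of $p_0$ and $q_0$ in $\Gamma$ are $Q$ and $P$, and therefore $p_0,q_0\notin L\cup R$.
In $G$, the vertices of $Z$ have no neighbors other than $p_0$ and $q_0$, so $S\cap Z=\emptyset$.
By \eqref{sta:critical}, $\Gamma\setminus Z$ is 4-colorable, which finishes the proof if $k\ge 4$.
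If $k=3$, then $Z=\emptyset$, and \eqref{sta:critical} finishes the proof unless $K\subseteq S$.

Suppose then that $k=3$ and $K\subseteq S$.
Every vertex other than $p_0$ and $q_0$ has a neighbor in $K$ in the graph $\Gamma$.
As $L$ and $R$ are full to $S$ in $G$, it follows that $|L|,|R|\ge 2$.
Thus every vertex of $L\cup R$ lies on a cycle of length four, not necessarily induced, in $\Gamma\setminus K$.

We check that all such cycles lie in $P\cup Q$.
In $\Gamma\setminus K$, each $s_j'$ is isolated.
No two of the three neighbors of $c_j$ have a common neighbor other than $c_j$, so $c_j$ is on no such cycle.
A vertex of $Y$ on such a cycle would therefore be some $v_i$, with neighbors $p_i$ and $q_i$ on the cycle; but $p_i$ and $q_i$ have no other common neighbor in $\Gamma\setminus K$.

Hence $L\cup R\subseteq P\cup Q$.
Since $P$ and $Q$ are stable in $\Gamma$, while $L$ is complete to $R$ in $\Gamma$, we get $L\subseteq P$ or $L\subseteq Q$, a contradiction.
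So $G\in\mathcal G_k$ exactly when every map is extendable.
\end{proof}

\section{AI Disclosure}

The new results in this paper, their proofs, and the text were produced by an AI system.

\end{document}
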